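\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nfix}{\mathsf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}

\title[Natural boundaries for group actions]{Natural boundaries for the dynamical zeta function of a group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The zeta function of the full shift over a finitely generated, residually finite group of subexponential subgroup growth is shown to have a natural boundary exactly when the group is not virtually cyclic. Miles obtained such a boundary for polycyclic-by-finite groups under an integrality hypothesis. The growth condition cannot be removed: up to a rational factor and the substitution $z\mapsto z^{13}$, every convergent integer power series with constant term $1$ arises from a soluble group of derived length at most three. We also determine which group actions have a zeta function with integer coefficients.
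\end{abstract}
\maketitle

\section{Introduction}

The zeta function of Artin and Mazur~\cite{AM} records the periodic points of a single transformation, and for a full shift it is rational. Lind~\cite{Lind} extended the definition to $\Z^d$-actions and found that for $d\geq2$ the full shift already produces a natural boundary. After work of Kim, Lee and Park~\cite{KLP} on the infinite dihedral group, Miles~\cite{Miles} gave a definition for all finitely generated groups. This article examines how far Lind's phenomenon extends in that setting.

Throughout, $G$ is a finitely generated group. Let $\LL_G$ be its set of finite index subgroups, $\LL_G(n)$ the set of those of index $n$, and $a_G(n)=|\LL_G(n)|$. For an action $\alpha$ of $G$ on a set, $\nfix_\alpha(L)$ is the number of points fixed by $L\in\LL_G$, always assumed finite. Put
\[
a_\alpha(n)=\sum_{L\in\LL_G(n)}\nfix_\alpha(L),
\qquad
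\zeta_\alpha(z)=\exp\sum_{n\geq1}\frac{a_\alpha(n)}{n}z^n .
\]
Define rational numbers $b_L(n)$ by $a_L(n)=\sum_{m\mid n}m\,b_L(m)$, and let $\Delta_L$ be the Dirichlet series with these coefficients. The product formula of \cite[Th.~1.1]{Miles} is
\begin{equation}\label{product}
\zeta_\alpha(z)=\prod_Y\prod_{n\geq1}(1-z^{|Y|n})^{-b_{L(Y)}(n)},
\end{equation}
where $Y$ ranges over the finite orbits and $L(Y)$ is the stabilizer of a point of $Y$.

Let $\sigma(G)$ be the full shift over an alphabet with $A$ letters, and let $\tau(G)$ be the action on a single point. Since $\nfix_{\sigma(G)}(L)=A^{[G:L]}$,
\begin{equation}\label{rescale}
\zeta_{\sigma(G)}(z)=\zeta_{\tau(G)}(Az).
\end{equation}
Miles \cite[Th.~1.2]{Miles} proved that $|z|=A^{-1}$ is a natural boundary for $\zeta_{\sigma(G)}$ if $G$ is polycyclic-by-finite of Hirsch length at least $2$ and $\Delta_G$ has integer coefficients. Our first result identifies all the groups for which this conclusion holds. The zeta function only sees the quotient $\overline G$ of $G$ by the intersection of its finite index subgroups, and $\overline G=G$ if $G$ is residually finite. Finite groups are counted as virtually cyclic, and a natural boundary is a circle across no arc of which there is a meromorphic continuation.

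\begin{theorem}\label{boundary_theorem}
For a finitely generated group $G$, the following are equivalent.
\begin{enumerate}
\item The series $\zeta_{\sigma(G)}$ converges for $|z|<A^{-1}$, and $|z|=A^{-1}$ is a natural boundary.
\item $\limsup_n a_G(n)^{1/n}\leq1$, and $\overline G$ is not virtually cyclic.
\end{enumerate}
\end{theorem}

This covers every polycyclic-by-finite group of Hirsch length at least $2$, including the thirteen planar symmetry groups to which \cite[Th.~1.2]{Miles} does not apply. It also covers groups such as $\mathrm{SL}_3(\Z)$, whose subgroup growth is intermediate (see~\cite{LS}). It is deduced from Proposition~\ref{boundary_proposition}, which concerns arbitrary actions.

One might expect that for groups of exponential subgroup growth there is still a natural boundary, perhaps on another curve. Our second result shows that this is false even for soluble groups, and that almost any analytic behaviour is possible.

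\begin{theorem}\label{soluble_theorem}
Let $\psi\in1+z\Z[[z]]$ have positive radius of convergence. There exist a non-zero rational function $R$ and a finitely generated, residually finite, soluble group $G$ of derived length at most $3$, not virtually cyclic, such that for every $A$
\[
\zeta_{\sigma(G)}(z)=R(Az)\,\psi\bigl((Az)^{13}\bigr).
\]
In particular, $\zeta_{\sigma(G)}$ can be rational, or algebraic and irrational, for such a group.
\end{theorem}

Lastly, we replace the sufficient condition for integrality in \cite[Th.~1.1]{Miles} by an exact one. A group is \emph{indicable} if it maps onto $\Z$.

\begin{theorem}\label{integrality_theorem}
For an action $\alpha$ of $G$, the following are equivalent.
\begin{enumerate}
\item The power series $\zeta_\alpha$ has integer coefficients.
\item Every point with finite orbit has an indicable stabilizer.
\item All the numbers $b_{L(Y)}(n)$ in \eqref{product} are non-negative integers.
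\end{enumerate}
In particular, $\Delta_G$ has integer coefficients if and only if $G$ is indicable.
\end{theorem}

The implication (2)$\Rightarrow$(3) is due to Gordon and Rodriguez-Villegas \cite[Sec.~5]{GRV}, and it already answers the question about nilpotent groups in \cite[Sec.~5]{Miles}. The new part is (1)$\Rightarrow$(2).

As in \cite{Lind} and \cite{Miles}, natural boundaries come from the P\'olya--Carlson theorem. We apply it to the logarithmic derivative of $\zeta_\alpha$, a device used by Bell, Miles and Ward~\cite{BMW}. This avoids integrality, but leaves the possibility that $a_\alpha$ is a quasi-polynomial, which comparison of growth rates does not exclude. We exclude it with a congruence showing that the constant terms of such a quasi-polynomial count indicable subgroups. The use of cyclic subgroups of normalizer quotients in its proof is akin to Mednykh's enumeration of conjugacy classes of subgroups~\cite{Med}. Controlling subgroup growth by assembling chosen finite quotients is an idea of Segal~\cite{Segal} and Pyber~\cite{Pyber}, who prescribed growth types, and the flexibility of soluble groups of derived length three goes back to Hall~\cite{Hall}. Theorem~\ref{soluble_theorem} requires control of the exact number of subgroups of each index.

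Section~\ref{orbits_section} contains the congruence and its analytic consequence, and Section~\ref{product_section} proves Theorem~\ref{integrality_theorem}. In Section~\ref{shift_section} we prove Theorem~\ref{boundary_theorem} and two results that need no growth condition. Section~\ref{soluble_section} constructs the groups of Theorem~\ref{soluble_theorem}, and some questions are collected at the end.

\section{Finite orbits and natural boundaries}\label{orbits_section}

Let $a^*_\alpha(n)$ be the sum of $\nfix_\alpha(L)$ over the indicable subgroups $L\in\LL_G(n)$.

\begin{lemma}\label{congruence_lemma}
Fix $m\geq1$. For all sufficiently large primes $p$,
\[
a_\alpha(mp)\equiv a^*_\alpha(m)\pmod p .
\]
\end{lemma}

\begin{proof}
Take $p>m$ such that no abelianization of a member of $\LL_G(m)$ has $p$-torsion. The function $\nfix_\alpha$ is constant on conjugacy classes, and the class of $L\in\LL_G(mp)$ has $mp/[N_G(L):L]$ members. So modulo $p$ we may discard $L$ unless $p$ divides $[N_G(L):L]$. In that case Sylow's theorem and $p>m$ show that $N_G(L)/L$ has exactly one subgroup $K/L$ of order $p$. Hence
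\[
a_\alpha(mp)\equiv\sum_{K\in\LL_G(m)}\ \sum_{L\lhd K,\ [K:L]=p}\nfix_\alpha(L)\pmod p .
\]
The group $K/L$ acts on the points fixed by $L$, which gives $\nfix_\alpha(L)\equiv\nfix_\alpha(K)\pmod p$. The inner sum has $(p^r-1)/(p-1)$ terms, where $r$ is the torsion-free rank of the abelianization of $K$. This number is congruent to $1$ if $K$ is indicable, and is $0$ otherwise.
\end{proof}

\begin{corollary}\label{constant_term}
If $P\in\mathbb{Q}[x]$ and $a_\alpha(n)=P(n)$ for all large $n\equiv m\pmod J$, then $a_\alpha^*(m)=P(0)$.
\end{corollary}

\begin{proof}
For the infinitely many large primes $p\equiv1\pmod J$ we have $a^*_\alpha(m)\equiv P(mp)\equiv P(0)\pmod p$.
\end{proof}

\begin{example}
The infinite dihedral group has $n$ subgroups of odd index $n$ and $n+1$ of even index $n$. The constant terms $0$ and $1$ count its infinite cyclic subgroups of index $n$.
\end{example}

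\begin{lemma}\label{unbounded_lemma}
Let $G=N\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z$, and suppose that $\overline G$ is not virtually cyclic. Then the indices $[N:N\cap K]$, for normal $K\in\LL_G$, are unbounded, and so is $a_G$.
\end{lemma}

\begin{proof}
If $K$ attained a largest index, then $N\cap K$ would lie in every finite index subgroup, and $\overline G$ would be a quotient of the virtually cyclic group $G/(N\cap K)$. For the second claim, let $d=[N:N\cap K]$. As $g$ runs over a transversal of $N\cap K$ in $N$, the subgroups $(N\cap K)\langle gt\rangle$ are distinct and have index $d$. So $a_G(d)\geq d$.
\end{proof}

We need two known theorems. The first is that of P\'olya and Carlson~\cite{Carlson}: an integer power series convergent in the unit disk either has the unit circle as a natural boundary or has the form $Q(z)/(1-z^J)^s$ with $Q$ a polynomial. The second is that of Lubotzky, Mann and Segal~\cite{LMS}: a finitely generated, residually finite group of polynomial subgroup growth is virtually soluble.

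\begin{proposition}\label{boundary_proposition}
Suppose that $\overline G$ is not virtually cyclic, and let $\alpha$ be an action of $G$ with at least one finite orbit. If $\zeta_\alpha$ converges in the unit disk, then the unit circle is a natural boundary for $\zeta_\alpha$.
\end{proposition}

\begin{proof}
The coefficients of $\log\zeta_\alpha$ are non-negative, so they are bounded by those of $\zeta_\alpha$. Hence the integer series
\begin{equation}\label{log_derivative}
z\zeta_\alpha'(z)/\zeta_\alpha(z)=\sum_{n\geq1}a_\alpha(n)z^n
\end{equation}
converges in the unit disk. Suppose that $\zeta_\alpha$ continues meromorphically across an arc. Then so does \eqref{log_derivative}, which therefore has the form $Q(z)/(1-z^J)^s$. Thus $a_\alpha$ is eventually polynomial on each residue class modulo $J$. By Corollary~\ref{constant_term}, $a^*_\alpha$ is periodic, and so bounded.

Let $H\in\LL_G$ fix a point. Then $a_H(n)\leq a_\alpha([G:H]n)$, so $\overline H$ has polynomial subgroup growth and is virtually soluble. It is infinite, having finite index in $\overline G$. In the derived series of a soluble finite index subgroup of $\overline H$, the last term of finite index is indicable. Let $K\leq H$ be its preimage. Every member of $\LL_K$ is indicable and fixes a point, so
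\[
a_K(n)\leq a^*_\alpha([G:K]n).
\]
Thus $a_K$ is bounded. By Lemma~\ref{unbounded_lemma}, $\overline K$ is virtually cyclic, and hence so is $\overline G$, a contradiction.
\end{proof}

This also removes the integrality hypothesis from \cite[Cor.~2.7]{Miles}.

\begin{corollary}
Let $G$ be polycyclic-by-finite of Hirsch length at least $2$. For every mixing action $\alpha$ of $G$ by automorphisms of a compact connected abelian group of finite dimension, the unit circle is a natural boundary for $\zeta_\alpha$.
\end{corollary}

\begin{proof}
The group $G$ is residually finite with polynomial subgroup growth, and it fixes the identity. By \cite[Th.~2.5]{Miles}, $\log\nfix_\alpha(L)=o([G:L])$, so $\zeta_\alpha$ converges in the unit disk.
\end{proof}

\section{Product formulae}\label{product_section}

Let $G=N\rtimes\langle t\rangle$ with $\langle t\rangle\cong\Z$. Then $t$ permutes the $N$-conjugacy classes of subgroups of index $d$ in $N$. Let $u_d(k)$ be the number of these classes fixed by $t^k$, and $c_d(k)$ the number of $\langle t\rangle$-orbits of length $k$ among them. The following is a version for subgroups of the count in~\cite{GRV}.

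\begin{lemma}\label{euler_lemma}
Exactly $d\,u_d(k)$ subgroups $L\leq G$ satisfy $[N:L\cap N]=d$ and $[G:LN]=k$. Consequently
\[
a_G(n)=\sum_{dk=n}d\,u_d(k),\qquad b_G(n)=\sum_{dk=n}c_d(k),
\]
and
\begin{equation}\label{euler_product}
\zeta_{\tau(G)}(z)=\prod_{d\geq1}\exp\sum_{k\geq1}\frac{u_d(k)}{k}z^{dk}
=\prod_{d,k\geq1}(1-z^{dk})^{-c_d(k)}.
\end{equation}
\end{lemma}

\begin{proof}
Such an $L$ has index $dk$. It is determined by $S=L\cap N$ and by $L\cap Nt^k$, which may be any coset of $S$ in $Nt^k$ whose elements normalize $S$. These cosets exist exactly when $t^k$ fixes the class of $S$, and then there are $[N_N(S):S]$ of them. The class has $[N:N_N(S)]$ members, so it accounts for $d$ subgroups $L$. In particular $u_d(k)$ is finite. The remaining formulae follow from $u_d(k)=\sum_{j\mid k}j\,c_d(j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integrality_theorem}]
Lemma~\ref{euler_lemma} gives (2)$\Rightarrow$(3), and \eqref{product} gives (3)$\Rightarrow$(1). If (1) holds, then $\zeta_\alpha=\prod_n(1-z^n)^{-e_n}$ with $e_n\in\Z$, so $a_\alpha(n)=\sum_{d\mid n}de_d$. Hence $a_\alpha(mp)\equiv a_\alpha(m)\pmod p$ for every prime $p$. Lemma~\ref{congruence_lemma} now gives $a_\alpha(m)=a_\alpha^*(m)$ for all $m$. So every $L$ with $\nfix_\alpha(L)>0$ is indicable, which implies (2). The last assertion is the case $\alpha=\tau(G)$.
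\end{proof}

\section{Full shifts and related examples}\label{shift_section}

\begin{proof}[Proof of Theorem~\ref{boundary_theorem}]
By \eqref{rescale} we may work with $\tau(G)$ and assume $G=\overline G$. The series $\zeta_{\tau(G)}$ converges in the unit disk exactly when $\limsup a_G(n)^{1/n}\leq1$. In view of Proposition~\ref{boundary_proposition}, it remains to show that there is no natural boundary when $G$ is virtually cyclic. This is clear if $G$ is finite.

Otherwise, let $Z\in\LL_G$ be normal and infinite cyclic. Each $L\in\LL_G$ determines $H=LZ$ and $j=[Z:L\cap Z]$, with $[G:L]=[G:H]j$. There are finitely many $H$. Given $H$ and $j$, the possible $L$ correspond to the complements of $Z/Z^j$ in $H/Z^j$, that is, to the maps $H/Z\to\Z/j\Z$ whose coboundary is the reduction of a fixed extension cocycle. These are the solutions modulo $j$ of an integer linear system independent of $j$. By the Smith normal form, their number is a fixed power of $j$ times an eventually periodic function of $j$. Hence $\zeta_{\tau(G)}'/\zeta_{\tau(G)}$ is rational, and $\zeta_{\tau(G)}$ continues analytically along every path avoiding a certain finite set.
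\end{proof}

Without a growth condition, one can still ask whether $\zeta_\alpha$ \emph{passes the unit circle}, by which we mean that it converges near $0$ and extends meromorphically to a domain properly containing the unit disk. Call a sequence \emph{recurrent} if it eventually satisfies a linear recurrence with constant coefficients.

If $\zeta_\alpha$ passes the unit circle, then $a_\alpha$ is recurrent. Indeed, P\'olya~\cite{Polya} proved that $f\in\Z[[z]]$ is rational if $f(1/z)$ extends holomorphically to the complement of a compact set of capacity less than $1$. This applies to \eqref{log_derivative}, because the domain contains a relatively compact, simply connected neighbourhood of $0$ of conformal radius greater than $1$, and finitely many poles do not affect capacity.

\begin{proposition}\label{many_primes}
Let $G=N\rtimes\langle t\rangle$ be soluble, with $\langle t\rangle\cong\Z$. Suppose that infinitely many primes divide the indices $[N:N\cap K]$, for normal $K\in\LL_G$. Then $\zeta_{\tau(G)}$ does not pass the unit circle. In particular, this holds for every soluble $G$ that maps onto $\Z^2$.
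\end{proposition}

\begin{proof}
Suppose that $a_G$ is recurrent. Its characteristic roots are algebraic integers, by Fatou's lemma. Let $J$ be the order of the torsion subgroup of the group generated by the non-zero roots. Then $j\mapsto a_G(1+Jj)$ is non-degenerate, and no root of unity other than $1$ is among its roots. If the largest modulus $\rho$ of its roots exceeded $1$, it would be at least $\rho^{j/2}$ for all large $j$, by a theorem of Evertse and of van der Poorten and Schlickewei (see \cite[Appendix]{FH}).

However, a soluble transitive group of prime degree $p$ is affine. So $a_G(p)\leq p^{2g}$ if $G$ has $g$ generators, and Dirichlet's theorem forces $\rho\leq1$. By Kronecker's theorem, $a_G(n)$ is then a polynomial for large $n\equiv1\pmod J$. All finite index subgroups are indicable, so Corollary~\ref{constant_term} gives $a_G(n)=a_G(1)=1$ for all $n\equiv1\pmod J$.

Choose a prime $\ell\nmid J$ dividing some $[N:N\cap K]$. The Hall $\ell'$-subgroups of $N/(N\cap K)$ form one conjugacy class, and their index $d>1$ is a power of $\ell$. Thus $u_d(k)\geq1$ for all $k$. Taking $dk\equiv1\pmod J$ in Lemma~\ref{euler_lemma} gives $a_G(dk)\geq d$, a contradiction.
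\end{proof}

For any subgroup $H\leq G$, the \emph{coset shift} on $(\Z/A\Z)^{G/H}$ is an expansive action by automorphisms of a compact abelian group, with $\nfix(L)=A^{|L\backslash G/H|}$. When these actions are allowed, no assumption of growth or solubility is needed.

\begin{proposition}\label{coset_proposition}
If $G$ is indicable and $\overline G$ is not virtually cyclic, then there is a coset shift, with $A\geq2$ and $[G:H]=\infty$, whose zeta function does not pass the unit circle.
\end{proposition}

\begin{proof}
Write $G=N\rtimes\langle t\rangle$, and give $G$ the profinite topology. Let $K_n$ be the intersection of the subgroups of index at most $n$. We find a coset shift $\alpha$ with $H\leq N$ for which $a_\alpha$ is not recurrent.

Suppose first that no finitely generated subgroup of $N$ is dense in $N$. Then the closure of such a subgroup contains no $N\cap K_n$. So we can choose inductively integers $n_1<n_2<\cdots$, elements $g_i\in N\cap K_{n_i}$, and normal subgroups $L_i$ of index at most $n_{i+1}$, such that $g_i\notin\langle g_1,\dots,g_{i-1}\rangle L_i$. For $I\subset\mathbb{N}$ put $H_I=\langle g_i:i\in I\rangle$. Let $i$ be the first place where two sets $I,I'$ differ, say $i\in I$, and let $n=[G:L_i]$. Then $H_{I'}K_n\leq H_IK_n$. So $|L\backslash G/H_I|\leq|L\backslash G/H_{I'}|$ for all $L\in\LL_G(n)$, with strict inequality for $L=L_i$. The coset shifts with $A=2$ therefore give uncountably many sequences $a_\alpha$, and only countably many integer sequences are recurrent.

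Now suppose that a finitely generated $H_0\leq N$ is dense in $N$. For $L\in\LL_G$, the subgroup $L\cap N$ is determined by $L\cap H_0$, and $[N:L\cap N]=[H_0:L\cap H_0]$. Hence there are finitely many subgroups $L\cap N$ of each index $d$, and $u_d$ is periodic. By Lemma~\ref{unbounded_lemma}, $u_d(1)>0$ for infinitely many $d$. For $H=N$, the sequence $a_\alpha$ is
\[
f_A(n)=\sum_{dk=n}d\,u_d(k)A^k .
\]
Assume that $f_A$ is recurrent for all $A\geq2$, and fix $m\geq1$. Let $\delta(k)$ be the $(m+1)$st forward difference of $A\mapsto A^k$ at $A=2$. It is zero for $k\leq m$ and positive for $k>m$. Taking this difference of $f_A(mr)$ and removing the terms with $d\mid m$ shows that
\[
E(r)=\sum_{dk=mr,\ d\nmid m}d\,u_d(k)\delta(k)
\]
is recurrent in $r$. It vanishes at every prime $r>m$, since then $k\mid m$ in each term.

By the Skolem--Mahler--Lech theorem, the zero set of a recurrent sequence is eventually periodic. So for some $J$ we have $E(p^2)=0$ for all large primes $p\equiv1\pmod J$. For these primes, $u_d(k)\leq u_d(pk)=0$ whenever $dk=mp$ and $p\mid d$. Enlarging $J$ so that it is a period of $u_d$ for all $d\mid m$, we obtain
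\[
f_2(mr)=\sum_{d\mid m}d\,u_d(m/d)\,2^{mr/d}
\]
for all large primes $r\equiv1\pmod J$, and hence along an infinite arithmetic progression. Thus $f_2$ has at least as many characteristic roots as there are $d\mid m$ with $u_d(1)>0$. This number is unbounded as $m$ varies, a contradiction.
\end{proof}

\begin{remark}
If $\zeta_{\tau(G)}$ is rational, then Fatou's lemma applied to \eqref{log_derivative} shows that its reciprocal zeros and poles are algebraic integers. It therefore has integer coefficients, and $G$ is indicable. So if every expansive action of $G$ by automorphisms of a compact abelian group has a rational zeta function, then $\overline G$ is virtually cyclic. This answers the second part of Question~2 in \cite[Sec.~5]{Miles}. Question~3 there asks whether one group can have such actions, on infinite compact groups, with both rational and irrational zeta functions. The group of Theorem~\ref{soluble_theorem} with $\psi=1$ does.
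\end{remark}

\section{Full shifts with prescribed zeta functions}\label{soluble_section}

We construct $G=N\rtimes\langle t\rangle$ from two subshifts, whose periodic orbits give the factors of \eqref{euler_product} with $d=13$ and $d=27$, apart from a rational contribution. We then choose these orbits to compensate for the remaining factors. Proposition~\ref{many_primes} explains why only finitely many primes should occur in $N$.

\subsection*{The groups}
Fix an integer $T\geq2$, to be chosen later. The letter $q$ denotes $13$ or $27$, and $p=p(q)$ is given by $p(13)=3$ and $p(27)=13$. Thus $\gcd(39,q-1)=p$, a primitive $p$th root of unity generates the field $\F_q$, and $p\cdot\operatorname{char}\F_q=39$. Let $r=r(q)$ be least with $p^r\geq T$, and put $D=13^3T$, so that $p^{r+2}\leq D$. Let
\[
U=\bigoplus_{\Z}\Bigl(\mathbf{C}_3^{\,r(13)+2}\times\mathbf{C}_{13}^{\,r(27)+2}\Bigr),
\qquad B=U\rtimes\langle t\rangle,
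\]
with $t$ acting by the shift. The wreath product $B$ is finitely generated, metabelian and residually finite.

The $\F_p$-vector space $\Lambda_q=\Hom(U,\F_q^\times)$, with $(tx)(u)=x(t^{-1}ut)$, is identified with the full shift $(\F_p^r\times\F_p\times\F_p)^\Z$. Write its points as triples of sequences $(x',x'',x''')$, and consider those for which $x'''$ is constantly $1$. Such a point $x$ is \emph{unmarked} if $x''=0$. It is \emph{$j$-marked} if $t^jx=x$ and $x''$ is the indicator function of a coset of $j\Z$. There are $p^{rj}\geq T^j$ orbits of $j$-marked points, and each consists of $j$ linearly independent points.

For each $j$, select $m_q(j)\leq T^j$ of these orbits. Let $X_q$ be the closure of the set of all selected points and all unmarked points. Any other point of $X_q$ has exactly one non-zero entry in $x''$. So the periodic points of $X_q$ are the selected points and the periodic unmarked points, and they are dense. The condition on $x'''$ ensures that the points of $X_q$ are non-trivial characters, no two of which are proportional.

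Let $M_q$ be the additive group of continuous functions $X_q\to\F_q$, with $B$ acting by
\[
(uf)(x)=x(u)f(x),\qquad(tf)(x)=f(t^{-1}x).
\]
Set
\[
M=M_{13}\oplus M_{27},\qquad N=M\rtimes U,\qquad G=M\rtimes B=N\rtimes\langle t\rangle .
\]
Then $G$ has derived length at most $3$ and is not virtually cyclic. By Fourier inversion on finite quotients of $\Lambda_q$, the functions $x\mapsto x(u)$ span $M_q$ over $\F_q$, so $G$ is finitely generated.

Let $V_x$ denote $\F_q$ with $U$ acting through $x\in\Lambda_q$. Restricting functions to a finite $t$-invariant set $P\subset X_{13}\sqcup X_{27}$ gives a quotient
\[
G_P=\Bigl(\bigoplus_{x\in P}V_x\Bigr)\rtimes B
\]
of $G$, which contains $B$ with finite index. Since periodic points are dense, these quotients show that $G$ is residually finite.

For $U_0\leq U$, the $U_0$-module $V_x$ is trivial if $x|_{U_0}$ is trivial, and irreducible otherwise. Two such irreducible modules are isomorphic exactly when their characters are Galois conjugate. The Galois group of $\F_q$ has order at most $3$ and acts on characters by scalars in $\F_p^\times$. Also $H^1(U_0,V_x)=0$ in the irreducible case, because $U_0$ is abelian and $u-1$ is invertible on $V_x$ for some $u\in U_0$.

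\subsection*{Their subgroups}
Every $L\in\LL_G$ contains the kernel of some map $G\to G_P$. Indeed, $L\cap M_q$ contains a $B$-submodule of finite index, and the intersection of its $\F_q^\times$-multiples is a $t$-invariant ideal of finite index in the ring $M_q$. Such an ideal consists of the functions vanishing on a finite invariant set.

Now let $S\leq N$ have index $d$, with its $N$-conjugacy class fixed by $t^k$. Then $d=3^a13^b$, and $S=L\cap N$ for some $L\in\LL_G$, so we may work in some $G_P$. The \emph{support} of $S$ is the set of $x\in P$ for which $V_x$ is not contained in the image of $S$. It depends only on the class of $S$, not on $P$, and it is $t^k$-invariant. Put
\[
U_0=SM/M\leq U,\qquad h=[U:U_0],\qquad W=M/(S\cap M),
\]
so that $d=h|W|$. The subgroup $U_0$ is $t^k$-invariant. The $U_0$-module $W$ is a quotient of $\bigoplus_{x\in P}V_x$, so $W=W_0\oplus W_1$, where $W_0$ is a sum of trivial modules of prime order and $W_1$ is a sum of non-trivial irreducible modules.

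If $x\in X_q$ is in the support, then either $V_x$ is irreducible over $U_0$ and embeds in $W$, or $x|_{U_0}$ is trivial. In the first case $q$ divides $|W|$. In the second, $p$ divides $h$ and $\operatorname{char}\F_q$ divides $|W|$, so $39\mid d$. In particular, $W_0\neq0$ implies $39\mid d$.

Write $u_d=u_d^0+u_d'$ and $c_d=c_d^0+c_d'$, according as $W=0$ or $W\neq0$. The number $u_d^0(k)$ counts the $t^k$-invariant subgroups of index $d$ in $U$. The $p$-part of $U$ is free of rank $s=(r+2)k$ over the principal ideal domain $\F_p[t^{\pm k}]$, and so is each of its finite index submodules. By the Hermite normal form, the number of submodules of index $p^a$ is the coefficient of $y^a$ in
\[
\prod_{i=0}^{s-1}\frac{1-p^iy}{1-p^{i+1}y}=\frac{1-y}{1-p^sy}.
\]
Hence $u_d^0(k)$ is an integer linear combination of exponential functions of $k$, and
\begin{equation}\label{base_bound}
u_d^0(k)\leq D^{k\Omega(d)},
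\end{equation}
where $\Omega$ counts prime factors with multiplicity.

\begin{lemma}\label{small_index}
We have $c_d'(k)=0$ unless $13\mid d$ or $27\mid d$. For $q\in\{13,27\}$, the number $c_q'(k)$ is the number of orbits of length $k$ in $X_q$.
\end{lemma}

\begin{proof}
The first claim was shown above. If $d=q$ and $W\neq0$, then $U_0=U$ and $W\cong V_x$ for a periodic point $x\in X_q$. The modules attached to distinct points are not isomorphic, so $S\cap M$ is the kernel of evaluation at $x$. Since $H^1(U,V_x)=0$, each periodic $x$ gives exactly one class of subgroups $S$. This bijection commutes with $t$.
\end{proof}

The next lemma allows the orbits to be selected recursively.

\begin{lemma}\label{causality}
If $d>27$, then $c_d(k)$ depends only on $T$ and on the selection of $j$-marked orbits in $\Lambda_q$ for the pairs $(q,j)$ with $qj<dk$.
\end{lemma}

\begin{proof}
The classes with support in $P$ can be computed in $G_P$, which does not depend on the rest of the selection. So it suffices to show that $qj<dk$ whenever a $j$-marked point $x\in X_q$ lies in the support of $S$.

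The $t^k$-orbit of $x$ lies in the support and consists of $i=j/\gcd(j,k)$ linearly independent characters. Let $\nu$ be the dimension of the span of their restrictions to $U_0$. Then $h\geq p^{i-\nu}$. Moreover $W$ contains $\nu$ pairwise non-isomorphic irreducible modules of order $q$, so $|W|\geq q^\nu$. If $\nu\geq1$, this gives $d\geq3^{i-1}q$. If $\nu=0$, then $d\geq p^i\operatorname{char}\F_q\geq3^{i-1}\cdot39$, so the same bound holds. Thus $d>qi$ when $i\geq2$, and also when $i=1$ because $d>27$. Hence $dk>qik\geq qj$.
\end{proof}

Put $\lambda(d)=\Omega(d)$ if $13\mid d$, and $\lambda(d)=\Omega(d)-2$ otherwise.

\begin{lemma}\label{upper_bound}
There is an absolute constant $C$, independent of $T$ and of the selection, such that $u_d'(k)\leq C^dD^{k\lambda(d)}$.
\end{lemma}

\begin{proof}
We count in four steps, having fixed $h$ and the orders of the irreducible summands of $W$. There are at most $\log_3d$ summands, so these data can be chosen in $e^{O(d)}$ ways. All implied constants are absolute. Let $\nu$ be the number of summands of $W_1$.

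(a) By \eqref{base_bound}, there are at most $D^{k\Omega(h)}$ choices for $U_0$.

(b) Let $y_1,\dots,y_\nu$ be characters of $U_0$ affording the summands of $W_1$. The isomorphism type of $W$ is $t^k$-invariant. So there are a permutation $\pi$ and Galois automorphisms $\gamma_i$ with $t^ky_i=\gamma_iy_{\pi(i)}$, and these can be chosen in at most $3^\nu\nu!=e^{O(d)}$ ways. The characters in a cycle of $\pi$ of length $l$ are determined by one of them, which is an eigenvector of $t^{kl}$ with known eigenvalue. That character is determined by its values on a basis of the $p$-part of $U_0$ over $\F_p[t^{\pm kl}]$, so there are at most $D^{kl}$ choices for it. Hence $W$ has at most $e^{O(d)}D^{k\nu}$ possible isomorphism types.

(c) The subgroup $S\cap M$ is determined by a family of $U_0$-homomorphisms $V_x\to W$. For an irreducible summand $W'$ of $W$, the condition $\Hom_{U_0}(V_x,W')\neq0$ determines $q$, and determines $x|_{U_0}$ up to Galois conjugacy. It therefore holds for at most $3h$ points $x$, and each of these groups of homomorphisms has order at most $27$. This leaves at most $27^{3h\Omega(|W|)}\leq27^{3d}$ choices.

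(d) Finally, $S/(S\cap M)$ is the graph in $W\rtimes U_0$ of a cocycle. Since $H^1(U_0,W_1)=0$, the class of $S$ is determined by the component of this cocycle in $W_0$. This is a homomorphism $\delta:U_0\to W_0$, unchanged by conjugation by $M$. An element of $Nt^k$ normalizing $S$ induces an automorphism $\theta$ of $W_0$ with $\delta(t^kut^{-k})=\theta(\delta(u))$. There are at most $d^{\log_3d}=e^{O(d)}$ choices for $\theta$. Given $\theta$, the map $\delta$ is determined by its values on bases of the $p$-parts of $U_0$ over $\F_p[t^{\pm k}]$, which gives at most $D^{k\Omega(|W_0|)}$ choices.

The total exponent of $D^k$ is $\Omega(h)+\nu+\Omega(|W_0|)$. This equals $\Omega(d)$ less twice the number of summands of order $27$. If $13\nmid d$, then $W_0=0$ and there is at least one such summand. So the exponent is at most $\lambda(d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{soluble_theorem}]
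Divide the integers $d=3^a13^b>27$ into the set $\mathcal D_{13}$ of multiples of $13$ and the set $\mathcal D_{27}$ of powers of $3$. Define
\[
w_q(j)=\sum_{d\in\mathcal D_q,\ dk=qj}c_d(k),
\]
except that $c_{81}(k)$ is replaced by $c_{81}'(k)$. By \eqref{euler_product} and Lemma~\ref{small_index},
\begin{equation}\label{factorization}
\zeta_{\tau(G)}(z)=R_0(z)\prod_{q\in\{13,27\}}\ \prod_{j\geq1}(1-z^{qj})^{-m_q(j)-w_q(j)},
\end{equation}
where
\[
R_0(z)=\prod_q\frac1{1-p(q)^{r(q)}z^q}\prod_{d\in\{1,3,9,13,27,81\}}\exp\sum_{k\geq1}\frac{u_d^0(k)}kz^{dk}.
\]
The first product in $R_0$ comes from the unmarked points. The form of $u_d^0$ shows that $R_0$ is rational.

For $d\in\mathcal D_q$ we have $\lambda(d)\leq2d/(3q)$, and also $\Omega(d)\leq2d/(3q)$ unless $d=81$. By \eqref{base_bound} and Lemma~\ref{upper_bound}, each term of $w_q(j)$ is therefore at most $(1+C^d)D^{2j/3}$, where $d\leq27j$. Hence
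\begin{equation}\label{error_bound}
0\leq w_q(j)\leq(C'T^{2/3})^j
\end{equation}
for an absolute constant $C'$, whatever the selection.

Choose $T$ so large that $C'T^{2/3}<T$ and that $\psi$ is holomorphic and non-zero on a neighbourhood of $|z|\leq1/T$. Define integers $\beta_q(j)$ by
\[
\prod_{j\geq1}(1-z^j)^{-\beta_{13}(j)}=\frac{\psi(z)}{1-Tz},
\qquad
\prod_{j\geq1}(1-z^j)^{-\beta_{27}(j)}=\frac1{1-Tz}.
\]
Logarithmic differentiation gives $\sum_{i\mid j}i\beta_q(i)=T^j+O(T_0^j)$ for some $T_0<T$, so $\beta_q(j)\sim T^j/j$ by M\"obius inversion. Thus there is $j_0$ such that
\[
(C'T^{2/3})^j\leq\beta_q(j)\leq T^j\qquad(j\geq j_0).
\]
Put $m_q(j)=0$ for $j<j_0$. For $j\geq j_0$, proceeding in order of increasing $qj$, select
\[
m_q(j)=\beta_q(j)-w_q(j)
\]
orbits. By Lemma~\ref{causality}, $w_q(j)$ is determined by the selections made for smaller values of $qj$. By \eqref{error_bound}, $0\leq m_q(j)\leq T^j$, so the selection is possible. For the resulting group, all but finitely many exponents in \eqref{factorization} equal $-\beta_q(j)$. Therefore $\zeta_{\tau(G)}(z)$ is a non-zero rational function times
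\[
\frac{\psi(z^{13})}{(1-Tz^{13})(1-Tz^{27})},
\]
and the formula in the theorem follows from \eqref{rescale}. For its last sentence, take $\psi=1$ and $\psi=\sqrt{1-4z}$.
\end{proof}

\section{Concluding questions}

\begin{enumerate}
\item Is derived length three the least possible in Theorem~\ref{soluble_theorem}? For metabelian groups that are not virtually cyclic, Theorem~\ref{boundary_theorem} and Proposition~\ref{many_primes} exclude a rational $\zeta_{\sigma(G)}$ in many cases, but they do not cover extensions of an infinite group of finite exponent by $\Z$.
\item Can $\zeta_{\sigma(G)}$ be rational for a finitely presented, residually finite group that is not virtually cyclic?
\end{enumerate}

\end{document}
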